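# Sharp Lifshitz tails for random perturbations of Laurent operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Rojas-Molina found the limit of $\ln|\ln N(E)|/\ln E$ for the integrated density of states $N$ of a one-dimensional Laurent operator with an Anderson potential. We find the asymptotics of $\ln N(E)$ itself, with the exact constant, in every dimension. The constant depends on arithmetic relations between the minima of the symbol. We also determine the Lifshitz exponent of every real-analytic symbol in dimension three, where the previous general result, due to Klopp and Wolff, was two-dimensional. Both results follow from a general formula for $\ln N(E)$ in terms of a deterministic Faber–Krahn profile.

## 1. Introduction

Let $f$ be a continuous real function on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ with $\min f=0$. Put $\hat u(k)=\sum_x u(x)e^{-ik\cdot x}$ and define $T$ on $\ell^2(\mathbb Z^d)$ by $\widehat{Tu}=f\hat u$. Let
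$$H=T+V,\qquad (Vu)(x)=\omega_xu(x),$$
where the $\omega_x$ are i.i.d., bounded and nonconstant, with essential infimum $0$. Write $e_x$ for the standard basis, $|\cdot|$ for Lebesgue measure, and
$$N(E)=\mathbb E\langle e_0,1_{(-\infty,E]}(H)e_0\rangle,\qquad I(E)=\frac{|\{f\le E\}|}{(2\pi)^d},\qquad g(s)=-\ln\mathbb P(\omega_0\le s).$$
For small $s>0$ we have $0<c\le g(s)<\infty$. Throughout, $E>0$ is small and $\ell=\ln(1/E)$.

### Previous results

**The exponent for $d=1$.** Suppose $f$ is Hölder and piecewise $C^1$, with finitely many zeros $k_j$ at which $f(k_j+\xi)\sim c_j|\xi|^{\beta_j}$. Suppose also that $\mathbb P(\omega_0<s)\ge Cs^\kappa$. Gebert and Rojas-Molina [7] proved that
$$\lim_{E\downarrow0}\frac{\ln|\ln N(E)|}{\ln E}=-\frac1{\max_j\beta_j}.$$
This extends Klopp's theorem for analytic symbols [12]. It determines $\ln N(E)$ up to a factor $E^{o(1)}$.

**The exponent for $d\ge2$.** It is known for nondegenerate band edges [13] and for fractional Laplacians [6]. Klopp and Wolff [14] computed it for arbitrary analytic band edges in $d=2$ using Newton polygons; see [11] for a lattice formulation. I know of no corresponding result for $d=3$.

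**The constant.** The exact asymptotics of $\ln N(E)$ known to me concern kinetic terms that generate Markov processes. They go back to Donsker and Varadhan [3]. See Biskup and König [1] for the lattice Laplacian, and Kaleta and Pietruska-Pałuba [10] for the continuum fractional Laplacian. Their probabilistic methods are unavailable for general $T$.

### New results

Call $S\subset\mathbb Z^d$ *$(E,\delta)$-admissible* if some unit vector $u$ satisfies
$$\langle u,Tu\rangle\le E,\qquad \|1_{S^c}u\|^2\le\delta .$$
Let $\mathcal V(E,\delta)$ be the least cardinality of such a set, and put $\mathcal V(E)=\mathcal V(E,0)$. These numbers are finite because $\inf\sigma(T)=0$.

**Theorem 1 (general law).** *Let $d\ge1$. Suppose $f$ is Hölder continuous and $I(E)\le CE^\gamma$ for some $\gamma>0$. Put $A=2+4/\gamma$. As $E\downarrow0$, uniformly for $E\ell^A\le\delta\le1/4$,*
$$(1-o(1))\,g(E\ell^2/\delta)\,\mathcal V(E+E/\ell,\delta)\le-\ln N(E)\le(1+o(1))\,g(E/\ell)\,\mathcal V(E-2E/\ell).\tag{1}$$
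*In particular,*
$$c\,\mathcal V(E\ell^{A+1})\le-\ln N(E)\le2g(E/\ell)\,\mathcal V(E/2).\tag{2}$$

Nothing is assumed about the shape of the zero set of $f$ or the signs of the entries of $T$.

The next condition contains the hypotheses on $f$ in [7].

**(W)** The symbol $f$ is Hölder continuous and has finitely many zeros $k_j$. As $\xi\to0$, $f(k_j+\xi)/h_j(\xi)\to1$, where $h_j$ is continuous, positive off the origin, and positively homogeneous of degree $\beta_j>0$.

Put $b=\max_j\beta_j$ and $J=\{j:\beta_j=b\}$. Let $G$ be the closure of the group of vectors $\theta(x)=(e^{ik_j\cdot x})_{j\in J}$, $x\in\mathbb Z^d$. For $v\in\mathbb C^J$ write $\theta\cdot v=\sum_j\theta_jv_j$, and let $W(v)$ be the Haar probability of $\{\theta\in G:\theta\cdot v\ne0\}$. For $\psi\in H^{b/2}(\mathbb R^d;\mathbb C^J)$ put $\mathcal E(\psi)=\sum_{j\in J}\langle\psi_j,h_j(-i\nabla)\psi_j\rangle$, and define
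$$\chi_f=\inf_{\|\psi\|_2=1}\ \mathcal E(\psi)^{d/b}\int_{\mathbb R^d}W(\psi(y))\,dy .$$

**Theorem 2 (exact constant).** *Under (W), in every dimension, $0<\chi_f<\infty$ and*
$$(\chi_f-o(1))\,g(E\ell^3)\le-E^{d/b}\ln N(E)\le(\chi_f+o(1))\,g(E/\ell).$$
*Consequently:*

- *if $\mathbb P(\omega_0=0)=p>0$, then $\ln N(E)\sim-\chi_f\ln(1/p)\,E^{-d/b}$;*
- *if $\mathbb P(\omega_0\le s)=s^{\kappa+o(1)}$ with $\kappa>0$, then $\ln N(E)\sim-\kappa\chi_f\,E^{-d/b}\ln(1/E)$.*

For example, take $d=1$ and $f(k)=(\cos k-\cos t)^2$ with $0<t<\pi$. Then
$$\chi_f=\begin{cases}\pi\sin t&\text{if }t/\pi\text{ is irrational},\\ (1-1/q)\,\pi\sin t&\text{if }t/\pi\text{ has reduced denominator }q.\end{cases}\tag{3}$$
So the constant is discontinuous at every rational $t/\pi$.

For $X\subset\mathbb R^d$, let $w(X)$ be the supremum of the volumes of convex subsets of $X$. Put $\Sigma_E=\{k\in[-\pi,\pi]^d:f(k)\le E\}$.

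**Theorem 3 (degenerate minima).** *Suppose $\ln g(s)/\ln(1/s)\to a\in[0,\infty)$ as $s\downarrow0$; the assumption of [7] gives $a=0$. Then*
$$\lim_{E\downarrow0}\frac{\ln|\ln N(E)|}{\ln E}=-(\alpha+a)$$
*in each of the following cases.*

*(i) $d\le3$ and $f$ is any nonconstant real-analytic symbol. Here $\alpha$ is the positive rational number for which $w(\Sigma_E)\asymp E^\alpha$.*

*(ii) $d\ge2$, $f$ is Hölder, and $f\asymp\operatorname{dist}(\cdot,Z)^b$ for a smooth compact hypersurface $Z\subset\mathbb T^d$ with nonvanishing Gaussian curvature. Here $\alpha=(d+1)/(2b)$.*

In case (ii) we have $I(E)\asymp E^{1/b}$, so the one-dimensional rule $N\approx e^{-1/I}$ fails. I do not know whether (i) holds for $d\ge4$.

## 2. Proof of Theorem 1

Let $P_\Sigma$ be the Fourier multiplier with symbol $1_\Sigma$. Computing a Hilbert–Schmidt norm gives
$$\|P_\Sigma1_S\|^2\le(2\pi)^{-d}|\Sigma|\,\#S.\tag{4}$$
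Let $S$ be $(E,1/4)$-admissible, with vector $u$, and let $P=P_{\{f\le16E\}}$. Then $\|u-Pu\|\le1/4$ and $\|P1_{S^c}u\|\le1/2$. Therefore
$$\|1_SP_{\{f\le16E\}}\|\ge\tfrac14,\qquad\text{and so}\qquad\mathcal V(E,\tfrac14)\ge\frac1{16\,I(16E)}\ge cE^{-\gamma}.\tag{5}$$
Replacing $u$ by $1_Su/\|1_Su\|$ shows that $\mathcal V(E,\delta)\ge\mathcal V(3E+3\|f\|_\infty\delta)$ for $\delta\le1/4$. Thus (2) follows from (1) with $\delta=E\ell^A$.

Write $\Pi=1_{(-\infty,E]}(H)$.

### 2.1. The lower bound on $N$

Take a unit vector $u$ with $\langle u,Tu\rangle\le E-2E/\ell$, supported on a set $S$ of size $n=\mathcal V(E-2E/\ell)$. With probability $e^{-ng(E/\ell)}$ we have $\omega_x\le E/\ell$ on all of $S$. Then $\langle u,Hu\rangle\le E-E/\ell$. Since $H\ge E(1-\Pi)$, this gives
$$\operatorname{tr}(1_S\Pi1_S)\ge\langle u,\Pi u\rangle\ge1/\ell .$$
Taking expectations yields $nN(E)\ge\ell^{-1}e^{-ng(E/\ell)}$. By (5), $\ln(n\ell)=o(n)$. This proves the right inequality in (1).

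### 2.2. Reduction to a cube

Let $\nu<1$ be a Hölder exponent of $f$. Put $L=\lceil E^{-2/\nu}\rceil$, $\Lambda=\{1,\dots,L\}^d$ and $E_1=E+E/\ell$. Call a translate of $\Lambda$ *bad* if it supports a unit vector $u$ with $\langle u,Hu\rangle\le E_1$. Let $\mathcal B$ be the union of the bad translates.

We have
$$L^{-d}\sum_y1_{\Lambda+y}H1_{\Lambda+y}=T_L+V,$$
where the symbol of $T_L$ is the Fejér mean of $f$. Hence $\|T_L-T\|\le CL^{-\nu}\le E/(2\ell)$, and
$$H+E/(2\ell)\ge E_1(1-1_{\mathcal B}).$$
Multiply on both sides by $\Pi$ and apply $\mathcal T(\cdot)=\mathbb E\langle e_0,\cdot\,e_0\rangle$. For $X=1_{\mathcal B}\Pi$, stationarity gives $\mathcal T(X^*X)=\mathcal T(XX^*)\le\mathbb P(0\in\mathcal B)$. We obtain $\frac E{2\ell}N(E)\le E_1\mathbb P(0\in\mathcal B)$, and so
$$N(E)\le4\ell L^d\,\mathbb P(\Lambda\text{ is bad}).\tag{6}$$

### 2.3. Low-energy vectors have short descriptions

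The next lemma combines matching pursuit [16] with hard thresholding. Multiscale nets of this kind are familiar from compressed sensing, for example [9].

**Lemma 4.** *Let $P$ be an orthogonal projection on $\ell^2(\mathbb Z^d)$ with $\|Pe_x\|^2\le\rho$ for all $x$, where $\rho>0$. Let $0<t\le1$ and $K\ge1$. There is a finite set $\mathcal F\subset\ell^2(\mathbb Z^d)$ with*
$$\ln\#\mathcal F\le C\rho K\ln(2/t)\ln(2\#\Lambda)$$
*and the following property. If $u$ is supported in $\Lambda$ and*
$$\|u\|\le1,\qquad\|u-Pu\|^2\le Kt^2,\qquad\sum_x\min(|u(x)|,t)^2\le Kt^2,$$
*then $\max_\Lambda|Pu-v|\le t/8$ for some $v\in\mathcal F$.*

*Proof.* We first describe a greedy procedure. Let $r\in\operatorname{Ran}P$ and $s>0$. If $|r(x)|>s$ at some $x\in\Lambda$, choose $\zeta\in\{\pm1,\pm i\}$ with $\operatorname{Re}(\bar\zeta r(x))\ge s/2$, and subtract $\frac{\zeta s}{2\rho}Pe_x$ from $r$. Since $\langle Pe_x,r\rangle=r(x)$, this lowers $\|r\|^2$ by at least $s^2/(4\rho)$.

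After at most $4\rho\|r\|^2/s^2$ steps we have subtracted a vector $z$ with $\max_\Lambda|r-z|\le s$. Given $s$, the vector $z$ is determined by the list of pairs $(x,\zeta)$.

We now construct $v_j$ with $\max_\Lambda|Pu-v_j|\le2^{-j}$, starting from $v_0=0$. Suppose $v_j$ is given and $s=2^{-j}>t/8$. Let $v^\flat$ equal $v_j$ on $\{x\in\Lambda:|v_j(x)|>2s\}$ and vanish elsewhere. On that set, $|Pu|>s$ and $|Pu-v^\flat|\le s$. On the rest of $\Lambda$, $|Pu|\le3s$. So on $\Lambda$ we have $|Pu-v^\flat|\le3\min(|Pu|,s)$, and therefore
$$|u-v^\flat|\le4|u-Pu|+3\min(|u|,s).$$
Off $\Lambda$ the left side vanishes. It follows that
$$\|u-v^\flat\|\le7\sqrt K\max(s,t)\le56s\sqrt K .$$

Apply the greedy procedure to $r=P(u-v^\flat)$ with threshold $s/2$. It takes at most $C\rho K$ steps, and $v_{j+1}=Pv^\flat+z$ has the required accuracy. Each $v_j$ has at most $(4\#\Lambda+1)^{C\rho K}$ possible successors, and $\lceil\log_2(8/t)\rceil$ rounds suffice. ∎

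### 2.4. The upper bound on $N$

Put $n=\mathcal V(E_1,\delta)$ and $\lambda=E\ell^2/\delta$. By (5), $n\ge cE^{-\gamma}$. Also $\lambda\le\ell^{-4/\gamma}$, so $g(\lambda)\ge c$.

Suppose $\Lambda$ is bad, with vector $u$. Let $u_1^*\ge u_2^*\ge\cdots$ be the values $|u(x)|$, $x\in\Lambda$, in decreasing order. No set of fewer than $n$ sites is $(E_1,\delta)$-admissible, so $\sum_{j\ge n}(u_j^*)^2>\delta$.

Choose $m\ge n$ maximizing $m(u_m^*)^2$, and let $t$ be the power of $2$ with $t\le u_m^*<2t$. Since $\ln\#\Lambda\le C\ell$, summing the harmonic series gives
$$\delta<\sum_{j\ge n}(u_j^*)^2\le C\ell mt^2,\qquad\sum_x\min(|u(x)|,t)^2\le C\ell mt^2.\tag{7}$$
In particular $\ln(2/t)\le C\ell$.

Let $P=P_{\{f\le\ell^{-4/\gamma}\}}$. Then $\|Pe_x\|^2\le C\ell^{-4}$, and by (7),
$$\|u-Pu\|^2\le2E\ell^{4/\gamma}\le2\delta/\ell^2\le Cmt^2/\ell.\tag{8}$$
Apply Lemma 4 with $K=C\ell m$. It gives a nonrandom family $\mathcal F_{m,t}$ with $\ln\#\mathcal F_{m,t}\le Cm/\ell$, and some $v\in\mathcal F_{m,t}$ satisfies $\max_\Lambda|Pu-v|\le t/8$.

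Define the following subsets of $\Lambda$:
$$X=\{|v|\ge t/2\},\qquad Y=\{|u-Pu|>t/8\}\cup\{|u|\ge t/4,\ \omega>\lambda\}.$$
By (7), (8) and $\sum_x\omega_x|u(x)|^2\le2E$,
$$\#Y\le\frac{Cm}\ell+\frac{32E}{\lambda t^2}\le m':=\lceil C_1m/\ell\rceil .$$
On $\Lambda\setminus Y$ we have $|u-v|\le t/4$. Hence $X$ contains $\{|u|\ge t\}\setminus Y$, so $\#X\ge m-m'$. For the same reason, $\omega_x\le\lambda$ on $X\setminus Y$.

The first $m-m'$ points of $X$ in lexicographic order form a set that depends only on $(m,t,v)$. All but at most $m'$ of its sites have $\omega_x\le\lambda$. A union bound over $(m,t,v)$ gives
$$\mathbb P(\Lambda\text{ is bad})\le\sum_{m\ge n}C\ell\,e^{Cm/\ell}\binom m{m'}e^{-(m-2m')g(\lambda)}\le e^{-(1-o(1))ng(\lambda)}.$$
Here we used $m'/m\le C/\ell$ and $\ln\binom m{m'}\le Cm\ln\ell/\ell$. The prefactor in (6) is $e^{O(\ell)}=e^{o(n)}$, so the left inequality in (1) follows. ∎

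## 3. Proof of Theorem 2

Under (W) we have $I(E)\le CE^{d/b}$. By Theorem 1 with $\delta=1/\ell$, it suffices to prove that
$$E^{d/b}\,\mathcal V(E,\delta)\to\chi_f\qquad\text{as }(E,\delta)\to(0,0).\tag{9}$$
Any test function in $C_c^\infty$ shows $\chi_f<\infty$. Positivity of $\chi_f$ follows from (9) and (5).

### 3.1. Preliminaries

**(a)** The coordinates $\theta_j$ are distinct characters of $G$, so $\int_G|\theta\cdot v|^2d\theta=|v|^2$.

**(b)** The group $G$ has finitely many components $G_1,\dots,G_q$, each a translate of a torus. Let $Z_i$ be the subspace $\{v:\theta\cdot v=0\text{ for all }\theta\in G_i\}$. A nonzero trigonometric polynomial on a torus vanishes only on a null set. Hence
$$W(v)=q^{-1}\#\{i:v\notin Z_i\}.$$
By (a), $\bigcap_iZ_i=\{0\}$.

**(c)** Put mass $L^{-d}$ at each point $(x/L,\theta(x))$, $x\in\mathbb Z^d$. As $L\to\infty$, these measures converge vaguely on $\mathbb R^d\times G$ to $\mu=dy\,d\theta$. Indeed, it suffices to test on products of a $C_c^\infty$ function and a character of $G$. A nontrivial character evaluated at $\theta(x)$ equals $e^{ik\cdot x}$ with $k\ne0$ in $\mathbb T^d$, so its contribution tends to zero.

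**(d)** Define $(U_L\psi)(x)=L^{-d/2}\,\theta(x)\cdot\psi(x/L)$. If $\psi$ is Schwartz, or is in $L^2$ with compactly supported Fourier transform, then
$$\widehat{U_L\psi}(k)=L^{d/2}\sum_{j\in J}\sum_{n\in\mathbb Z^d}\hat\psi_j\big(L(k-k_j+2\pi n)\big).$$
Thus there is $r_0>0$ such that $\|U_L\psi\|=\|\psi\|$ whenever $\hat\psi$ is supported in $\{|\xi|\le r_0L\}$. For fixed Schwartz $\psi$,
$$\|U_L\psi\|\to\|\psi\|,\qquad L^b\langle U_L\psi,TU_L\psi\rangle\to\mathcal E(\psi).\tag{10}$$
To see this, note that the terms with argument larger than $r_0L$ are smaller than any power of $1/L$. For the other terms use dominated convergence: $L^bf(k_j+\xi/L)$ tends to $h_j(\xi)$ and is at most $C|\xi|^b$.

### 3.2. The upper bound in (9)

Fix $\psi\in H^{b/2}$ with $\|\psi\|=1$ and $\int W(\psi)<\infty$. Put $\Omega_i=\{y:\psi(y)\notin Z_i\}$, so that $\int W(\psi)=q^{-1}\sum_i|\Omega_i|$. We will smooth $\psi$ while barely enlarging these sets.

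Tile $\mathbb R^d$ by cubes $Q$ of side $r$. Fix an integer $m>b/2$. Let $\Pi_r$ be the orthogonal projection onto functions that are polynomials of degree less than $m$ on each cube. Split $\hat\psi$ at $|\xi|=1/r$ and apply the Poincaré inequality to the low frequencies. With dominated convergence, this gives
$$\|\psi-\Pi_r\psi\|^2\le C\int\min(1,r|\xi|)^{2m}|\hat\psi|^2\,d\xi=o(r^b).\tag{11}$$

Call $Q$ *$i$-light* if $|Q\cap\Omega_i|\le c_0|Q|$, and *$i$-heavy* otherwise. Let $\psi^{(i)}$ be the component of $\psi$ orthogonal to $Z_i$; it vanishes off $\Omega_i$. The kernel of $\Pi_r$ is bounded by $C/|Q|$, so on an $i$-light cube
$$\|\Pi_r\psi^{(i)}\|_{L^2(Q)}\le C\sqrt{c_0}\,\|\psi^{(i)}\|_{L^2(Q)}.$$
Fix $c_0>0$ with $C\sqrt{c_0}\le1/2$. On such a cube we then have
$$\|\psi^{(i)}\|_{L^2(Q)}\le2\|\psi-\Pi_r\psi\|_{L^2(Q)}.\tag{12}$$

On each cube $Q$, let $\psi'$ be the pointwise orthogonal projection of $\psi$ onto the intersection of those $Z_i$ for which $Q$ is $i$-light. In finite dimensions, the distance to an intersection of subspaces is at most a constant times the sum of the distances to them. So (11) and (12) give $\|\psi-\psi'\|=o(r^{b/2})$.

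The union $\Omega_i^r$ of the $i$-heavy cubes is a finite union. The cube averages of $1_{\Omega_i}$ converge to $1_{\Omega_i}$ in $L^1$, so $|\Omega_i^r\setminus\Omega_i|\to0$. Since $\bigcap_iZ_i=\{0\}$, the function $\psi'$ has compact support.

Fix $0<\tau<1$. Let $\psi^r\in C_c^\infty$ be the convolution of $\psi'$ with a standard mollifier of radius $\tau r$. This convolution maps $L^2$ to $H^{b/2}$ with norm at most $C(\tau r)^{-b/2}$. Hence $\psi^r\to\psi$ in $H^{b/2}$ as $r\to0$.

Moreover, $\psi^r(y)\in Z_i$ outside the closed $(1+2\tau)$-dilates of the $i$-heavy cubes. By (c),
$$\limsup_{L\to\infty}L^{-d}\,\#\operatorname{supp}U_L\psi^r\le(1+2\tau)^dq^{-1}\sum_i|\Omega_i^r| .$$
Choose $L^b=(1+\tau)\mathcal E(\psi^r)/(E\|\psi^r\|^2)$. By (10), this support is $(E,0)$-admissible for small $E$. Let $E\to0$, then $r\to0$, then $\tau\to0$, and finally minimize over $\psi$. We obtain $\limsup E^{d/b}\mathcal V(E)\le\chi_f$. This suffices, since $\mathcal V(E,\delta)\le\mathcal V(E)$.

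### 3.3. The lower bound in (9)

Take a sequence $(E,\delta)\to(0,0)$ and put $L=E^{-1/b}$. Take $(E,\delta)$-admissible sets $S$, with vectors $u$, such that $L^{-d}\#S\to s_*<\infty$. We must show $s_*\ge\chi_f$.

*Step 1: only the minima in $J$ matter.* Let $O$ be the union of the balls of radius $L^{-1/2}$ about the points $k_j$, $j\in J$. By (d), $P_Ou=U_L\psi$ with $\hat\psi$ supported in $\{|\xi|\le L^{1/2}\}$. By (W), $\mathcal E(\psi)\le1+o(1)$.

For fixed $K$, the set $\{f\le KE\}\setminus O$ has measure $o(L^{-d})$, because the remaining zeros have $\beta_j<b$. By (4),
$$\|u-P_Ou\|\le K^{-1/2}+\sqrt\delta+o(1).$$
Since $K$ is arbitrary, $\|\psi\|\to1$, and $\|1_{S^c}U_L\psi\|\le\sigma$ for some positive $\sigma\to0$.

*Step 2: localization.* We average over translates of a cutoff, as in Lieb [15]. Fix $\varepsilon>0$. By homogeneity and continuity, there is $r>0$ such that
$$h_j(\xi+\zeta)\le(1+\varepsilon)h_j(\xi)+\varepsilon\qquad(\xi\in\mathbb R^d,\ |\zeta|\le r,\ j\in J).$$
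Take a Schwartz function $\varphi$ with $\|\varphi\|=1$ and $\hat\varphi$ supported in $\{|\zeta|\le r\}$. Put $\psi^z=\varphi(\cdot-z)\psi$ and $C_\varphi=\int|y|^2|\varphi|^2$. By Plancherel,
$$\int|\widehat{\psi_j^z}|^2\,dz=(2\pi)^{-d}|\hat\varphi|^2*|\hat\psi_j|^2,$$
so $\int\mathcal E(\psi^z)\,dz\le(1+\varepsilon)\mathcal E(\psi)+\varepsilon\|\psi\|^2$. Therefore
$$\Phi(z)=\mathcal E(\psi^z)+\sigma^{-1}\|1_{S^c}U_L\psi^z\|^2+\frac\varepsilon{C_\varphi}\int|y-z|^2|\psi^z(y)|^2dy$$
satisfies $\int\Phi\le1+3\varepsilon+o(1)$. Since $\int\|\psi^z\|^2dz\to1$, some $z$ has $\Phi(z)<(1+4\varepsilon)\|\psi^z\|^2$.

A lattice translation of $S$ and $U_L\psi^z$ translates $\psi^z$ and multiplies its components by constant phases. We may therefore assume $|z|\le1$.

The functions $\phi_L=\psi^z/\|\psi^z\|$ are bounded in $H^{b/2}$ and have bounded second moments. By Rellich's criterion, a subsequence converges in $L^2$ to some $\phi$. We have
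$$\|\phi\|=1,\qquad\mathcal E(\phi)\le1+4\varepsilon,\qquad\|1_{S^c}U_L\phi_L\|\to0 .$$

*Step 3: counting.* Fix $t,\tau>0$. Choose a Schwartz function $\tilde\phi$ with compactly supported Fourier transform and $\|\tilde\phi-\phi\|<\tau$. By the isometry in (d), eventually $\|1_{S^c}U_L\tilde\phi\|\le\tau$. Chebyshev's inequality gives
$$\#\{x:|\theta(x)\cdot\tilde\phi(x/L)|>t\}\le\#S+L^d\tau^2/t^2 .$$
By (c), the open set $\{(y,\theta):|\theta\cdot\tilde\phi(y)|>t\}$ has $\mu$-measure at most $s_*+\tau^2/t^2$. By (a) and Chebyshev's inequality,
$$\mu\{|\theta\cdot\phi(y)|>2t\}\le s_*+2\tau^2/t^2 .$$
Letting $\tau\to0$ and then $t\to0$ gives $\int W(\phi)\le s_*$. Thus $\chi_f\le(1+4\varepsilon)^{d/b}s_*$ for every $\varepsilon$. This proves (9) and Theorem 2. ∎

### 3.4. Evaluating the constant

For a single function $h$, let $\chi(h)$ be the scalar Faber–Krahn constant
$$\chi(h)=\inf_{\|\phi\|=1}\langle\phi,h(-i\nabla)\phi\rangle^{d/b}\,|\{\phi\ne0\}| .$$
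Put $W_*=\min_{v\ne0}W(v)$. Some component of a unit vector $\psi$ has Rayleigh quotient at most $\mathcal E(\psi)$. Together with one-component test functions, this gives
$$W_*\min_{j\in J}\chi(h_j)\le\chi_f\le\min_{j\in J}\chi(h_j).$$

Suppose all differences of distinct $k_j$, $j\in J$, have infinite order in $\mathbb T^d$. Then the characters $\theta_j$ stay distinct on the identity component of $G$. So $W_*=1$ and $\chi_f=\min_{j\in J}\chi(h_j)$.

Suppose instead that all $h_j$, $j\in J$, equal one function $h$. Then the test functions $\psi=v\phi$ show that $\chi_f=W_*\chi(h)$.

In example (3), $h(\xi)=\xi^2\sin^2t$, so $\chi(h)=\pi\sin t$. If $t/\pi$ has reduced denominator $q$, then $\theta_1/\theta_2$ is uniformly distributed on the $q$-th roots of unity, so $W_*=1-1/q$. This proves (3).

## 4. An $L^4$ inequality for semialgebraic sets

A set has *complexity at most $D$* if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. For bounded measurable $X\subset\mathbb R^3$, put
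$$B(X)=\sup\{\|F\|_{L^4(\mathbb R^3)}:\ \|F\|_2\le1,\ \hat F=0\text{ off }X\}.$$

**Proposition 5.** *If $\Sigma\subset[0,1]^3$ has complexity at most $D$ and $0<\varepsilon<1/4$, then $B(\Sigma)\le C_{D,\varepsilon}\,w(\Sigma)^{1/4-\varepsilon}$.*

For neighbourhoods of a fixed smooth surface, estimates of this type come from decoupling [8]. The proof below does not use decoupling. It uses the broad–narrow idea of Bourgain and Guth [2] and the classical $L^4$ argument of Fefferman and Córdoba.

The function $B$ is monotone and countably subadditive. The bound $\|F\|_\infty\le|X|^{1/2}\|F\|_2$ gives $B(X)\le|X|^{1/4}$. Define
$$M(X)=\sup_R|R|^{-\varepsilon}B(X\cap R)\le|X|^{1/4-\varepsilon},$$
where $R$ ranges over nondegenerate parallelepipeds. An affine map with determinant of modulus $\Delta$ multiplies $B$ by $\Delta^{1/4}$ and $M$ by $\Delta^{1/4-\varepsilon}$.

Suppose $X$ is partitioned into finitely many sets $X_i$, and each index is declared *adjacent* to at most nine indices, including itself. Let $F=\sum F_i$ be the corresponding decomposition, with $\|F\|_2\le1$. Considering the largest $|F_i(x)|$ at each point gives
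$$|F|\le9\max_i|F_i|+\sum_{i,j\text{ nonadjacent}}|F_iF_j|^{1/2}.$$
Since $\|\max_i|F_i|\|_4^4\le\sum_i\|F_i\|_4^4$ and $\sum_i\|F_i\|_2^4\le1$, we obtain
$$\|F\|_4\le9\max_iB(X_i)+\sum_{i,j\text{ nonadjacent}}\|F_iF_j\|_2^{1/2}.\tag{13}$$

**Lemma 6.** *For every $D$ and $\tau>0$ there is $r>0$, with $1/r$ an integer, such that the following holds. If $Y\subset[0,1]^2$ has complexity at most $D$ and $X\subset Y\times[0,1]$ is measurable, then*
$$B(X)\le\tau M(X)+\sum_{Q\subset Y}B\big(X\cap(Q\times[0,1])\big).$$
*The sum is over the closed squares of the grid of side $r$ that are contained in $Y$.*

*Proof.* Call $\Gamma\subset\mathbb R^2$ *thin* if, for every $\tau>0$, it has an open neighbourhood $U$ such that $B(X)\le\tau M(X)$ for all measurable $X\subset[0,1]^3\cap(U\times\mathbb R)$. Countable unions of thin sets are thin, by subadditivity. Points and bounded segments are thin, by the definition of $M$.

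Let $\phi$ be smooth with $\phi''\ne0$ on a compact interval. We claim that its graph over the interior of the interval is thin. Let $X$ lie over $\{|y_2-\phi(y_1)|<\rho\}$. Cut the interval into $n$ equal parts and partition $X$ accordingly, calling touching parts adjacent. Then $B(X_i)\le(C/n)^\varepsilon M(X)$.

For nonadjacent $i,j$, the map $(s,s')\mapsto(s+s',\phi(s)+\phi(s'))$ is injective and has nonzero Jacobian on the product of the two closed intervals. It is therefore bi-Lipschitz there. Cut these intervals into pieces of length $\rho$, the last possibly shorter. This gives sets $X_{i\mu}$ and $X_{j\nu}$ whose sums $X_{i\mu}+X_{j\nu}$ overlap at most $C_n$ times. By Plancherel and Hölder,
$$\|F_iF_j\|_2^2\le C_n\sum_{\mu,\nu}\|F_{i\mu}\|_4^2\|F_{j\nu}\|_4^2\le C_n\big(\rho^\varepsilon M(X)\big)^4 .$$
Choosing $n$ large and then $\rho$ small in (13) proves the claim.

The zero set of a nonzero polynomial $p$ on $\mathbb R^2$ is a countable union of points, segments and such graphs. So it is thin.

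For fixed degree and $\tau$, a single radius of neighbourhood of $\{p=0\}\cap[0,1]^2$ works for all $p$. Indeed, normalized polynomials form a compact set. If $p_n\to p\ne0$, then the $1/n$-neighbourhood of $\{p_n=0\}\cap[0,1]^2$ eventually lies in any given open neighbourhood of $\{p=0\}$.

Finally, $\partial Y$ lies in the zero set of a nonzero polynomial of degree at most $D^2$. Every grid square that meets $Y$ but is not contained in $Y$ lies within $2r$ of $\partial Y$. Take $r$ small and use subadditivity. ∎

**Lemma 7.** *For every $D$ and $\tau>0$ there is $C_\tau$ such that every $\Sigma\subset[0,1]^3$ of complexity at most $D$ satisfies*
$$B(\Sigma)\le\tau M(\Sigma)+C_\tau w(\Sigma)^{1/4}.$$

*Proof.* We use two standard facts [5, Chapters 2, 3, 7]. First, sets defined from $\Sigma$ by fixed first-order formulas have bounded complexity, whatever the real parameters, and they meet each line in boundedly many intervals. Second, up to a null set, $\Sigma$ is a union of boundedly many bands
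$$\{(y,z):y\in U,\ \phi(y)<z<\phi(y)+h(y)\}\subset\Sigma .$$
Here $U$ is open, $\phi$ and $h>0$ are $C^2$, and all three are semialgebraic of bounded complexity.

It suffices to treat one band and to obtain $C\tau$ in place of $\tau$, with $C$ independent of $\tau$. Write $M=M(\Sigma)$ and $w=w(\Sigma)$. Take $r$ from Lemma 6, for a complexity that bounds all the planar sets below.

*Step 1: discard large derivatives.* Along each coordinate line, $\phi$ and $\partial_i\phi$ have boundedly many intervals of monotonicity. Hence
$$\int_U|\nabla\phi|\le C,\qquad\int_{\{|\nabla\phi|<\sqrt K\}}|\nabla^2\phi|\le C\sqrt K .$$
For large $K$, the set $\{|\nabla\phi|+|\nabla^2\phi|>K\}$ therefore has area at most $CK^{-1/2}$. Fix $K$ so that this is less than $r^2$. By Lemma 6, the part of the band over this set contributes at most $\tau M$. Let $U'$ be the rest of $U$.

*Step 2: discard large thickness.* If $U'$ contains no grid square, Lemma 6 finishes the proof. Otherwise put
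$$\delta=\max_{Q\subset U'}\min_Qh\in(0,1].$$
The set $\{y\in U':h>\delta\}$ contains no grid square, so the part over it contributes at most $\tau M$.

On a maximizing square we have $h\ge\delta$. On a subsquare of side $c_\tau\sqrt\delta$, the function $\phi$ is within $\delta/4$ of an affine function. So the band contains a parallelepiped of height $\delta/3$ over this subsquare, and
$$\delta^2\le C_\tau w.\tag{14}$$
It remains to treat the part $X$ of the band over $U''=\{y\in U':h\le\delta\}$.

*Step 3: sort by slope.* Cover $[-K,K]^2$ by a grid of half-open squares of side $\eta$, calling touching squares adjacent. Let $Y_i$ be the set of $y\in U''$ with $\nabla\phi(y)$ in the $i$-th square, and let $X_i$ be the part of $X$ over $Y_i$.

Over an $r$-grid square $Q\subset Y_i$, the set $X_i$ lies in a parallelepiped of volume at most $C(\eta+\delta)$. By Lemma 6,
$$B(X_i)\le\big(\tau+Cr^{-2}(\eta+\delta)^\varepsilon\big)M .$$
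Fix $\eta$ with $Cr^{-2}(2\eta)^\varepsilon\le\tau$. If $\delta>\eta$, then $B(X)\le1\le C_\tau w^{1/4}$ by (14), and we are done. Otherwise $B(X_i)\le2\tau M$.

*Step 4: transverse pairs.* Let $i,j$ be nonadjacent. For some coordinate $l$ we have $|\partial_l\phi(y)-\partial_l\phi(y')|\ge\eta$ for all $y\in Y_i$ and $y'\in Y_j$. Fix $s=(s',s_3)\in\mathbb R^2\times\mathbb R$. If $(y,z)\in X_i\cap(s-X_j)$, then
$$y\in Y_i\cap(s'-Y_j),\qquad0<z-\phi(y)<\delta,\qquad0<s_3-\phi(y)-\phi(s'-y)<2\delta .$$
Each line in direction $l$ meets $Y_i\cap(s'-Y_j)$ in boundedly many intervals. On these, $\phi(y)+\phi(s'-y)$ has derivative of modulus at least $\eta$. Hence $|X_i\cap(s-X_j)|\le C\delta^2/\eta$. By Plancherel, Cauchy–Schwarz and (14),
$$\|F_iF_j\|_2^2\le\sup_s|X_i\cap(s-X_j)|\,\|F_i\|_2^2\|F_j\|_2^2\le C_\tau w .$$
The number of pairs $(i,j)$ is at most $C_\tau$. So (13) gives $B(X)\le18\tau M+C_\tau w^{1/4}$. ∎

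*Proof of Proposition 5.* Given a parallelepiped $R$, map it affinely onto $[0,1]^3$. Apply Lemma 7 with $\tau=1/2$ to the image of $\Sigma\cap R$, which has complexity at most $D+6$. Scaling back,
$$|R|^{-\varepsilon}B(\Sigma\cap R)\le\tfrac12M(\Sigma)+C|R|^{-\varepsilon}w(\Sigma\cap R)^{1/4}\le\tfrac12M(\Sigma)+Cw(\Sigma)^{1/4-\varepsilon}.$$
The last step uses $w(\Sigma\cap R)\le\min(|R|,w(\Sigma))$. Take the supremum over $R$. Since $M(\Sigma)<\infty$, we get $B(\Sigma)\le M(\Sigma)\le2Cw(\Sigma)^{1/4-\varepsilon}$. ∎

## 5. Proof of Theorem 3

In case (i) we may assume $d=3$. Adding variables on which $f$ does not depend leaves $N$ unchanged and multiplies $w(\Sigma_E)$ by a constant.

In both cases $I(E)\le CE^\gamma$ for some $\gamma>0$. For analytic $f$ this is the standard sublevel-set estimate. By Theorem 1 with $\delta=1/4$, it suffices to prove
$$E^{-\alpha+o(1)}\le\mathcal V(E,\tfrac14)\le\mathcal V(E)\le E^{-\alpha-o(1)}.\tag{15}$$

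**Existence of $\alpha$.** By John's theorem, $w(\Sigma_E)$ is comparable to the supremum of the volumes of ellipsoids in $\Sigma_E$. In case (i), this supremum is a positive function of $E$ definable in the structure $\mathbb R_{\rm an}$ of restricted analytic functions. Every such function is asymptotic to $cE^\alpha$ with $c>0$ and $\alpha\in\mathbb Q$ [4]. Clearly $\alpha\ge\gamma>0$.

In case (ii), $\Sigma_E$ contains an ellipsoid with one axis $cE^{1/b}$ and $d-1$ axes $cE^{1/(2b)}$, as in Knapp's example. So in both cases $\Sigma_E$ contains an ellipsoid of volume at least $cE^\alpha$.

**The upper bound in (15).** Let $\mathbb B$ be the unit ball. Choose $k_0+A_E\mathbb B\subset\Sigma_{E/2}$ with $A_E$ positive definite and $\det A_E\ge cE^\alpha$. Note that $\|A_E\|\le C$. Fix $\varepsilon>0$ and $\varphi\in C_c^\infty(\mathbb B)$ with $\varphi(0)=1$. Put
$$u(x)=e^{ik_0\cdot x}\varphi(E^\varepsilon A_Ex).$$
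Then $\|u\|\ge1$ and $\#\operatorname{supp}u\le CE^{-\alpha-d\varepsilon}$. By Poisson summation,
$$\hat u(k)=\det(E^\varepsilon A_E)^{-1}\sum_n\hat\varphi\big(E^{-\varepsilon}A_E^{-1}(k-k_0+2\pi n)\big).$$
If $f(k)>E/2$, the arguments of $\hat\varphi$ are $1$-separated and have modulus at least $E^{-\varepsilon}$. So $\hat u$ is smaller than any power of $E$, uniformly on $\{f>E/2\}$. Hence $\langle u,Tu\rangle\le E\|u\|^2$ for small $E$. Since $\varepsilon$ is arbitrary, the upper bound follows.

**The lower bound in (15).** Let $\Sigma=\Sigma_{16E}$ and $p>2$. Suppose $\|F\|_p\le B_p\|F\|_2$ for all $F$ on $\mathbb R^d$ with $\hat F$ supported in $\Sigma$.

For $u\in\ell^2$, the vector $P_\Sigma u$ is the restriction to $\mathbb Z^d$ of such an $F$, with $\|F\|_2\le\|u\|$. Since $F$ equals its convolution with a fixed Schwartz function, $\|F\|_{\ell^p(\mathbb Z^d)}\le C\|F\|_p$. By (5) and Hölder's inequality, every $(E,1/4)$-admissible set $S$ satisfies
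$$\tfrac14\le\|1_SP_\Sigma\|\le C(\#S)^{1/2-1/p}B_p.\tag{16}$$

In case (i), take $p=4$. Cut $[-\pi,\pi]^3$ into $O(E^{-3\varepsilon})$ cubes $Q$ of side at most $E^\varepsilon$. On each cube, a Taylor polynomial $f_Q$ of degree $\lceil2/\varepsilon\rceil$ satisfies $|f-f_Q|\le E$. Thus
$$\Sigma\cap Q\subset Q\cap\{f_Q\le17E\}\subset\Sigma_{18E}.$$
Proposition 5, applied to a translate of the middle set, gives
$$B(\Sigma)\le C_\varepsilon E^{-3\varepsilon}E^{\alpha(1/4-\varepsilon)}.$$
Since $\varepsilon$ is arbitrary, (16) gives $\#S\ge E^{-\alpha+o(1)}$.

In case (ii), take $p=2(d+1)/(d-1)$. The Stein–Tomas theorem [17] gives $\|F\|_p\le C\rho^{1/2}\|F\|_2$ whenever $\hat F$ is supported within distance $\rho$ of a fixed compact piece of a smooth hypersurface with nonvanishing Gaussian curvature. So we may take $B_p=CE^{1/(2b)}$. As $1/2-1/p=1/(d+1)$, inequality (16) gives $\#S\ge cE^{-(d+1)/(2b)}$. This proves (15) and Theorem 3. ∎
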